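# Regeneration for stochastic chains of infinite memory: from summable continuity to a trace class condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove two results on the splitting of a stationary chain of infinite memory into i.i.d. strings of finite mean length. The first is a sufficient criterion which requires neither continuity nor a minorization of the kernel. The second determines, up to one logarithmic factor, which binary autoregressive chains with bounded spectral density split in this way. The Hankel matrix of the coefficients must be of trace class, and a logarithmic strengthening of this condition suffices. In Dobrushin's regime, for example, the coefficients $\beta k^{-\alpha}$ give a regenerative chain for every $\alpha>1$, whereas summable continuity requires $\alpha>2$. If the same coefficients receive random signs, the chain is regenerative if and only if $\alpha>3/2$. Dyson's Ising chain is also regenerative, for every $\alpha>1$, above the critical temperature or in a non-zero field.

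## 1. Introduction

This paper asks which chains of infinite memory are *regenerative*, that is, concatenations of i.i.d. strings of finite mean length. These are exactly the functions of positive recurrent Markov chains with countably many states.

Lalley (1986, 2000) and Berbee (1987) obtained such representations for kernels whose dependence on the remote past is summably small; see also Ney & Nummelin (1993). Comets, Fernández & Ferrari (2002) derived them from a perfect simulation algorithm when the continuity rate is summable. Gallo (2011) and Gallo & Garcia (2010, 2013) allowed discontinuities, and De Santis, Laxa & Löcherbach (2025) treated sparse dependencies and kernels without spontaneous symbols. In the other direction, Berbee & Bradley (1984) built a countably valued process with a very strong mixing property and no Markov representation.

The standard test case is the binary autoregressive chain, with coefficients $(\theta_k)$. Its continuity rate is summable exactly when $\sum k|\theta_k|<\infty$. Uniqueness (Johansson & Öberg, 2003; Fernández & Maillard, 2005) and perfect simulation (Gallo & Takahashi, 2014) are known far beyond this condition. To our knowledge, it was not known whether regeneration survives there.

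We show that the continuity rate does not decide the question: of two kernels with comparable rates, one may regenerate and the other not. The relevant quantity is the trace norm of the Hankel matrix $(\theta_{s+t})$, which couples the past to the future. For non-increasing coefficients in Dobrushin's regime, our criterion replaces $\sum k\theta_k<\infty$ by $\sum(\log k)^2\theta_k<\infty$. For coefficients supported on the powers of two, it shows that the classical condition is necessary.

Section 2 fixes the notation and Section 3 describes the ideas. The general criterion, Theorem 4.1, is proved in Section 4. Section 5 states the trace class theorem, Theorem 5.1, and draws its consequences. Its proof occupies Section 6. Section 7 says what remains open.

## 2. Notation and definitions

### 2.1. Chains and regeneration

Let $A$ be a countable alphabet. We write $x_m^n=x_m\dots x_n$, and $|w|$ for the length of a string $w$. Strings are always in chronological order, including in a conditioning. For a stationary chain $\mathbf X$ with law $\mu$, put $\mu(w)=\mathbb P(X_1^{|w|}=w)$. The chain is *compatible* with a kernel $P$ if $\mathbb P(X_0=a\mid X_{-\infty}^{-1})=P(a\mid X_{-\infty}^{-1})$ almost surely. For a finite string $v$, let
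$$P_*(a\mid v)=\inf_{\underline z}P(a\mid \underline z\,v),\qquad \operatorname{var}_n=\sup_{v\in A^n}\Big(1-\sum_aP_*(a\mid v)\Big),$$
where $\underline z$ ranges over infinite pasts. We call $(\operatorname{var}_n)$ the *continuity rate*.

Let $q$ be a probability on non-empty strings, with finite mean length. Denote by $\nu_q$ the law of the one-sided concatenation of independent strings with law $q$. Denote by $\mu_q$ its stationary version, in which the origin is placed uniformly in a length-biased string. Under $\nu_q$, the frequency of each string $v$ converges almost surely to $\mu_q(v)$.

The chain $\mathbf X$ is *regenerative* if $\mu=\mu_q$ for some such $q$. The cuts need not be visible in $\mathbf X$. Equivalently, $\mathbf X$ has the law of a function of a stationary irreducible Markov chain on a countable set. Indeed, one may take the remainder of the current string as the state and, conversely, cut a Markov path at its visits to a fixed state.

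### 2.2. Autoregressive chains

Let $A=\{-1,1\}$ and $\|\theta\|_1=\sum_{k\ge1}|\theta_k|<\infty$. Let $\psi:\mathbb R\to(0,1)$ be of class $C^2$, with $\psi'>0$ on $[-\|\theta\|_1,\|\theta\|_1]$. The *binary autoregressive kernel* is
$$P(1\mid \underline x)=\psi\Big(\sum_{k\ge1}\theta_kx_{-k}\Big).\tag{1}$$
This includes the logistic, probit and linear models. Its continuity rate is comparable to $\sum_{k>n}|\theta_k|$.

Put $m=\mathbb EX_0$ and $Y_t=X_t-m$. The chain has *bounded spectral density* if, for some $B$ and all finitely supported $v$,
$$\mathbb E\Big|\sum_tv_tY_t\Big|^2\le B\sum_t|v_t|^2.\tag{2}$$
*Dobrushin's condition* is
$$2\|\psi'\|_\infty\|\theta\|_1<1.\tag{3}$$

### 2.3. Hankel matrices

Let $\Gamma=(\theta_{t+s})_{t\ge0,\,s\ge1}$. This is an operator on $\ell^2$ of norm at most $\|\theta\|_1$. An operator is of *trace class* if the sum $\|\cdot\|_{\rm tr}$ of its singular values is finite.

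For $j\ge0$, let $W_j$ equal $1$ at $2^j$, vanish outside $(2^{j-1},2^{j+1})$, and be affine on $[2^{j-1},2^j]$ and on $[2^j,2^{j+1}]$. Then $\sum_jW_j(k)=1$ for $k\ge1$. With $d\omega$ the uniform probability on the circle, define
$$T_j(\omega)=\sum_{k\ge1}W_j(k)\theta_ke^{\mathrm ik\omega},\qquad N_j=2^j\int|T_j(\omega)|\,d\omega.$$
We use the following theorem of Peller (1980); see also Peller (2003, Chapter 6):
$$\Gamma\text{ is of trace class}\iff\sum_jN_j<\infty.\tag{4}$$

## 3. Motivation

This section is informal, and no proof depends on it.

### 3.1. Under summable continuity

In the decomposition of Kalikow (1990), each site draws an arrow covering the part of the past that it needs. The chain regenerates at a point crossed by no arrow. When $\sum\operatorname{var}_n=\infty$, infinitely many arrows cross every point and this construction produces no cut. This leaves open the possibility of other constructions.

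### 3.2. Without summable continuity

Consider a pair interaction with $\theta_k=k^{-\alpha}$, and put $c_n=\theta_{n-1}-2\theta_n+\theta_{n+1}\asymp n^{-\alpha-2}$. Formally,
$$\sum_{s<t}\theta_{t-s}x_sx_t=\text{const}+\frac12\sum_{I}c_{|I|}\Big(\sum_{t\in I}x_t\Big)^2,$$
where $I$ runs over intervals of at least two sites. Every term on the right is non-negative, so it can serve as the intensity of an arrow covering $I$. For a centred weakly correlated chain, the square is typically of order $|I|$, although its maximum is $|I|^2$. The mean number of arrows over a point is then of order $\sum n^2c_n$, which is finite for every $\alpha>1$. We shall obtain a similar representation for the nonlinear potential $\log P$, at all frequencies.

The obstruction also comes from a quadratic form. To first order, a past $x$ changes the log-likelihood of the future by $\langle\Gamma x,\xi\rangle$, where $\xi$ is a sequence of innovations. Regeneration bounds this form from below on a product of two sets of positive probability. A bound on a product set holds under *every* coupling of past and future. We shall choose a coupling adapted to the singular vectors of $\Gamma$, under which the mean of the form measures $\|\Gamma\|_{\rm tr}$.

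## 4. First main result: regeneration from monotone weights

### 4.1. Some more definitions and statement of the results

A *monotone weight* is a function $f\ge0$ on non-empty strings such that $f(aw)\ge f(w)$ for every symbol $a$. It need not be normalized. Given a reference string $b$, possibly empty, put
$$u(w)=\mathbf 1\{b\text{ is a suffix of }bw\}\prod_{t=1}^{|w|}f(b\,w_1^t).$$

**Theorem 4.1.** *Let $\mathbf X$ be stationary and ergodic on a countable alphabet. Suppose that, for some monotone weight and some reference string,*
$$\limsup_n\frac1n\log\sum_{w\in A^n}u(w)\le0,\qquad\limsup_n\sum_{w\in A^n}\min\{u(w),\mu(w)\}>0.\tag{5}$$
*Then $\mathbf X$ is regenerative.*

Taking $P_*$ as the weight gives a criterion for discontinuous kernels.

**Corollary 4.1.** *A stationary ergodic chain compatible with a kernel $P$ is regenerative if*
$$\sum_n\mathbb E\Big[1-\sum_aP_*(a\mid X_{-n}^{-1})\Big]<\infty.\tag{6}$$

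For the kernel (1), condition (6) is still equivalent to $\sum k|\theta_k|<\infty$, so other weights are needed.

Let $A$ be finite. For continuous functions on $A^{\mathbb Z}$, write $\varphi\equiv\varphi'$ if they have the same integral under every stationary law. In particular, a function is equivalent to each of its shifts. Given $\mu$, define the *cost*
$$\mathcal C(\varphi)=\inf\sum_{n\ge0}\big(\|g_n\|_\infty+n\,\mathbb Eg_n(\mathbf X)\big).$$
The infimum is over representations $\varphi\equiv\sum_ng_n$ in which $g_n$ depends only on $x_{-n}^0$, and $g_n\ge0$ for $n\ge1$. Note that $\mathcal C(\varphi)$ and $\mathcal C(-\varphi)$ may differ.

Recall that $\mu$ is an *equilibrium state* for $\varphi$ if it maximizes $h(\mu)+\int\varphi\,d\mu$ among stationary laws, where $h(\mu)$ is the entropy rate. If $P$ is positive and continuous, every compatible stationary law is an equilibrium state for $\log P(x_0\mid x_{-\infty}^{-1})$ (Ledrappier, 1974).

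**Corollary 4.2.** *An ergodic equilibrium state for $\varphi$ is regenerative if $\mathcal C(\varphi)<\infty$.*

### 4.2. Proofs of the results of this section

*Proof of Theorem 4.1.* The first step is the arrow expansion of Section 3.1, without normalization. For a one-letter alphabet it is Kaluza's classical theorem on log-convex sequences.

Put $f(\emptyset)=0$ and $\Delta(v_1^k)=f(v_1^k)-f(v_2^k)\ge0$. Then $f(v)$ is the sum of $\Delta$ over the non-empty suffixes of $v$. Suppose that $|w|=n$ and that $b$ is a suffix of $bw$. Expanding the product writes $u(w)$ as a sum over sequences $(k_t)_{t\le n}$ with $1\le k_t\le|b|+t$. The weight of such a sequence is the product over $t$ of $\Delta$ evaluated at the last $k_t$ symbols of $bw_1^t$.

Call $s\in\{1,\dots,n-1\}$ a *cut* if $b$ is a suffix of $bw_1^s$ and $k_t\le|b|+t-s$ for all $t>s$. Let $q(w)$ be the total weight of the sequences without cuts, and put $q(w)=0$ if $b$ is not a suffix of $bw$. A sequence with first cut $s$ consists of a sequence without cuts for $w_1^s$ and an arbitrary sequence for $w_{s+1}^n$, and the two weights multiply. Hence
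$$u(w)=\sum_{r\ge1}\ \sum_{w^{(1)}\cdots w^{(r)}=w}q(w^{(1)})\cdots q(w^{(r)}).\tag{7}$$

Let $u_n=\sum_{|w|=n}u(w)$. By (7), $u_{n+n'}\ge u_nu_{n'}$, so the first condition in (5) forces $u_n\le1$ for all $n$. Thus $\sum u_nz^n<\infty$ for $0<z<1$, which by (7) gives $\sum_wq(w)\le1$. If this sum were less than one, or if the mean length were infinite, the renewal theorem would give $u_n\to0$. The second condition in (5) excludes this. So $q$ is a probability with finite mean length.

By (7), $u(w)$ is at most the $\nu_q$-probability of starting with $w$. Suppose that $\mu(v)\ne\mu_q(v)$ for some string $v$. Let $E_n\subset A^n$ consist of the strings in which the frequency of $v$ is closer to $\mu(v)$ than to $\mu_q(v)$. By ergodicity,
$$\sum_{w\in A^n}\min\{u(w),\mu(w)\}\le\nu_q(E_n)+\mu(E_n^c)\longrightarrow0.$$
This contradicts (5). Therefore $\mu=\mu_q$. ∎

*Proof of Corollary 4.1.* Take $f(va)=P_*(a\mid v)$. Then $u_n\le1$ for every reference string. Choose $\ell\ge1$ such that the terms of (6) with $n\ge\ell$ have sum less than one. For $t\ge0$ put
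$$\rho_t=\frac{P_*(X_t\mid X_{-\ell}^{t-1})}{P(X_t\mid X_{-\infty}^{t-1})}\in[0,1],\qquad\rho=\prod_{t\ge0}\rho_t.$$
Since $\mathbb E(1-\rho_t)$ is the term of index $\ell+t$ in (6), we have $\mathbb E\rho>0$. Choose $b\in A^\ell$ with $\mathbb E[\rho;X_{-\ell}^{-1}=b]>0$. For $w\in A^n$,
$$\mathbb E\Big[\prod_{t<n}\rho_t;\ X_{-\ell}^{n-1}=bw\Big]=\mu(b)\prod_{t=1}^nf(bw_1^t),$$
and the left side is at most $\mu(w)$. The second sum in (5) is therefore at least
$$\mathbb E[\rho;\ X_{-\ell}^{-1}=b,\ X_{n-\ell}^{n-1}=b].$$
By ergodicity, its Cesàro limit is $\mu(b)\,\mathbb E[\rho;X_{-\ell}^{-1}=b]>0$. ∎

*Proof of Corollary 4.2.* Subtract a constant so that $h(\mu)+\int\varphi\,d\mu=0$. Choose a representation $\varphi\equiv\sum g_k$ of finite cost. Take $b=\emptyset$ and $f(x_{-n}^0)=\exp\sum_{k\le n}g_k(x)$.

By the variational principle (Walters, 1982), the continuous function $\sum g_k$ has pressure zero. The quantity $\log u(w)$ is a Birkhoff sum of this function with some non-negative terms omitted. This gives the first condition in (5).

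The entropy of $X_1^n$ is at least $nh(\mu)$, and $g_k$ is omitted at most $k$ times. Hence
$$\sum_{w\in A^n}\mu(w)\log\frac{\mu(w)}{u(w)}\le D:=\sum_kk\,\mathbb Eg_k<\infty.$$
Jensen's inequality gives $\sum_w\sqrt{u(w)\mu(w)}\ge e^{-D/2}$. We saw that the first condition in (5) implies $u_n\le1$, so $\sum_w\max\{u(w),\mu(w)\}\le2$. By Cauchy–Schwarz, $\sum_w\min\{u(w),\mu(w)\}\ge e^{-D}/2$. ∎

## 5. Second main result: the trace class condition

### 5.1. Statement of the second main theorem

**Theorem 5.1.** *Let $\mathbf X$ be a stationary ergodic chain compatible with the autoregressive kernel (1).*

**(a)** *If $\mathbf X$ has bounded spectral density and $\sum_jjN_j<\infty$, then $\mathbf X$ is regenerative.*

**(b)** *If $\mathbf X$ has bounded spectral density and is regenerative, then $\Gamma$ is of trace class, that is, $\sum_jN_j<\infty$.*

**(c)** *If $\sum_j\sqrt j\,2^{j/2}N_j<\infty$, then $\mathbf X$ is regenerative, with no spectral assumption.*

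Part (b) concerns every possible representation of the chain, whether or not it comes from a simulation algorithm.

**Corollary 5.1.** *Assume Dobrushin's condition (3), and let $\mathbf X$ be the unique stationary chain compatible with (1).*

1. *If $(\theta_k)$ is non-increasing and $\sum(\log k)^2\theta_k<\infty$, then $\mathbf X$ is regenerative. This covers $\theta_k=\beta k^{-\alpha}$, $\beta>0$, for every $\alpha>1$.*
2. *Let $\theta_k=\pm\beta k^{-\alpha}$, with $\beta>0$, $\alpha>1$ and independent fair signs. For almost every choice of signs, $\mathbf X$ is regenerative if and only if $\alpha>3/2$.*
3. *If $(\theta_k)$ is supported on the powers of two, then $\mathbf X$ is regenerative if and only if $\sum k|\theta_k|<\infty$.*

*Without (3), the stationary chain is regenerative whenever $(\theta_k)$ is non-increasing and $\theta_k=O(k^{-\alpha})$ for some $\alpha>3/2$.*

Summability is also the exact threshold among conditions on the continuity rate alone.

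**Corollary 5.2.** *Let $v_n\downarrow0$ with $\sum v_n=\infty$. There is a logistic kernel satisfying (3), with $\operatorname{var}_n\le v_n$ for all $n\ge1$, whose unique stationary chain is not regenerative.*

The method applies to two-sided models as well. Consider the Ising chain with formal Hamiltonian $-\sum_{s<t}\theta_{t-s}x_sx_t-\eta\sum_tx_t$, where $\|\theta\|_1<\infty$.

**Proposition 5.1.** *A stationary ergodic Gibbs measure of this model is regenerative if it has bounded spectral density and $\sum jN_j<\infty$. In particular, Dyson's model $\theta_k=\beta k^{-\alpha}$, $\beta>0$, is regenerative for every $\alpha>1$ when $\eta\ne0$, and when $\eta=0$ and $\beta<\beta_c(\alpha)$.*

### 5.2. Proofs of the corollaries

*Proof of Corollary 5.1.* We first recall why (3) gives uniqueness and (2). Put $\rho_k=2\|\psi'\|_\infty|\theta_k|$. Run the kernel from two pasts using the same uniform variables. The probability $D_t$ of disagreement at time $t$ satisfies $D_t\le\sum_k\rho_kD_{t-k}$, and hence tends to zero. So the stationary chain is unique, and therefore ergodic.

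If the pasts differ only at their last time $s$, then $D_t\le d(t-s)$, where $d=\sum_{p\ge0}\rho^{*p}$ is summable. Thus $Y_t$ is the sum over $s\le t$ of the martingale differences $\mathbb E[X_t\mid X_{-\infty}^s]-\mathbb E[X_t\mid X_{-\infty}^{s-1}]$, each bounded by $2d(t-s)$. Orthogonality and Young's inequality give (2) with $B=4\|d\|_1^2$.

If $(\theta_k)$ is non-increasing and $j\ge1$, the sequence $W_j(k)\theta_k$ has total variation at most $C\theta_{2^{j-1}}$. Summation by parts gives $|T_j(\omega)|\le C\theta_{2^{j-1}}\min\{2^j,|\omega|^{-1}\}$ for $|\omega|\le\pi$. Therefore
$$N_j\le Cj2^j\theta_{2^{j-1}}.\tag{8}$$
Statement 1 follows from (a) and Cauchy condensation. The last assertion of the corollary follows from (8) and (c). In that case the continuity rate is square summable, so the chain is unique by Johansson & Öberg (2003).

In statement 2, the norm $\|T_j\|_{L^2}\asymp2^{j(1/2-\alpha)}$ does not depend on the signs. Hence $N_j\le C2^{j(3/2-\alpha)}$, and (a) applies if $\alpha>3/2$. Khintchine's inequality shows that the mean of $\|T_j\|_{L^1}/\|T_j\|_{L^2}\in[0,1]$ over the signs is at least some $c>0$. This ratio therefore exceeds $c/2$ with probability at least $c/2$. The polynomials $T_j$ with $j$ even are independent. For $\alpha\le3/2$, the Borel–Cantelli lemma gives $N_j\not\to0$ almost surely, and (b) applies.

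In statement 3, $N_j=2^j|\theta_{2^j}|$. Necessity follows from (b), and sufficiency from Corollary 4.1. ∎

*Proof of Corollary 5.2.* Take $\theta_{2^j}=\varepsilon(v_{2^j}-v_{2^{j+1}})$, and $\theta_k=0$ otherwise. If $2^{j-1}\le n<2^j$, then $\sum_{k>n}\theta_k=\varepsilon v_{2^j}\le\varepsilon v_n$. For small $\varepsilon$, both (3) and $\operatorname{var}_n\le v_n$ hold. Also $\sum k\theta_k\ge\varepsilon\sum_{j\ge1}2^{j-1}v_{2^j}=\infty$. Apply statement 3 of Corollary 5.1. ∎

## 6. Proof of Theorem 5.1

In Section 6.1 we split $\log P$ into dyadic scales and bound the cost of each. This proves (a), (c) and Proposition 5.1. In Section 6.2 we show that regeneration bounds the correlation of $\Gamma Y$ with any bounded i.i.d. sequence. In Section 6.3 we couple the past to Gaussian variables, and in Section 6.4 we combine these two facts to prove (b).

Throughout, $F(1,h)=\log\psi(h)$ and $F(-1,h)=\log(1-\psi(h))$. A prime on $F$ denotes differentiation in $h$. All arguments $h$ will lie in a fixed bounded interval, on which $F'$ and $F''$ are bounded.

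### 6.1. A representation of finite cost

The cost depends only on the class of a function for $\equiv$. It is positively homogeneous, and subadditive over uniformly convergent series. On the finite-dimensional space of functions of $x_{-n}^0$ it is finite and convex, so there it is also subadditive over integrals. Finally, if $\varphi$ and $M$ depend only on $x_{-n}^0$, then
$$|\varphi|\le M\quad\Longrightarrow\quad\mathcal C(\varphi)\le\mathcal C(-M)+2\|M\|_\infty+2n\,\mathbb EM.\tag{9}$$
To see this, add the non-negative function $\varphi+M$ to a representation of $-M$. For $M\ge0$ we abbreviate
$$\mathcal S_j(M)=\mathcal C(-M)+\|M\|_\infty+2^j\,\mathbb EM.$$

For a function $g$ on $A^{\mathbb Z}$, let $g_t$ be its shift to time $t$, and put
$$[g]_{l,\omega}=2^{-l}\sum_{s=0}^{2^l-1}e^{\mathrm is\omega}g_{-s}.$$
Splitting the sum into two halves shows that
$$|[g]_{l+1,\omega}|^2\le\text{the average of }|[g]_{l,\omega}|^2\text{ and its shift to time }-2^l.\tag{10}$$
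Regard $Y$ as the function $x_0-m$, and define
$$V_j=\sum_{l=0}^{j+2}\Big(1+2^l\sup_\omega\mathbb E|[Y]_{l,\omega}|^2\Big),\qquad r_j=N_j\sqrt{V_j}.$$
We always have $V_j\le C2^j$, and under (2) we have $V_j\le C(j+1)$. By Corollary 4.2, both (a) and (c) follow if we prove that
$$\sum_jr_j\sqrt{j+1}<\infty\quad\Longrightarrow\quad\mathcal C(\log P)<\infty.\tag{11}$$
Assume that this series converges. The constants below do not depend on $j$ or $\omega$.

Let $h=\sum_k\theta_kx_{-k}$, and decompose it by setting
$$h^{(j)}=\sum_kW_j(k)\theta_kY_{-k},\qquad H^{(j)}=m\sum_k\theta_k+\sum_{i<j}h^{(i)}.$$
The function $H^{(0)}$ is constant, $H^{(j)}$ depends only on $x_{-2^j}^{-1}$, and $H^{(j)}\to h$ uniformly. Put
$$\xi^{(j)}=F'(x_0,H^{(j)}),\qquad\hat\xi_j(\omega)=[\xi^{(j)}]_{j+2,\omega},\qquad\hat Y_j(\omega)=[Y]_{j+2,\omega}.$$

**Step 1: linear statistics.** By (9) and (10),
$$\mathcal C(-|[Y]_{l+1,\omega}|^2)\le\mathcal C(-|[Y]_{l,\omega}|^2)+8+4\cdot2^l\,\mathbb E|[Y]_{l,\omega}|^2.$$
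At $l=0$ the cost is at most $4$. Summing over $l$ gives
$$\mathcal S_j(|\hat Y_j(\omega)|^2)\le CV_j.\tag{12}$$
Fourier inversion gives $h^{(j)}=2^{j+2}\int T_j(-\omega)\hat Y_j(\omega)\,d\omega$. By Cauchy–Schwarz,
$$(h^{(j)})^2\le Q^{(j)}:=4^{j+2}\|T_j\|_{L^1}\int|T_j(\omega)|\,|\hat Y_j(\omega)|^2\,d\omega.$$
The total weight in this mixture is $16N_j^2$. Hence
$$\mathcal S_j(Q^{(j)})\le Cr_j^2.\tag{13}$$

**Step 2: the innovations.** Let $\xi=F'(x_0,h)$. Differentiating $\sum_ae^{F(a,h)}=1$ shows that $(\xi_t)$ is a bounded martingale difference sequence under $\mu$. Thus $\mathbb E|[\xi]_{l,\omega}|^2\le C2^{-l}$. By (13),
$$\|\xi-\xi^{(j)}\|_{L^2(\mu)}\le C\sum_{i\ge j}\|h^{(i)}\|_{L^2(\mu)}\le C\sum_{i\ge j}r_i2^{-i/2}\le C2^{-j/2}.$$
Consequently
$$\mathbb E|\hat\xi_j(\omega)|^2\le C2^{-j}.\tag{14}$$

Now write
$$\hat\xi_{j+1}(\omega)=[\xi^{(j)}]_{j+3,\omega}+[\xi^{(j+1)}-\xi^{(j)}]_{j+3,\omega}.$$
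By (10), the squared modulus of the first term is at most an average $M_1$ of two shifts of $|\hat\xi_j(\omega)|^2$. That of the second is at most $CM_2$, where $M_2$ is an average of $2^{j+3}$ shifts of $Q^{(j)}$. Therefore
$$|\hat\xi_{j+1}(\omega)|^2\le M:=(1+r_j)M_1+C(1+r_j^{-1})M_2.$$
If $r_j=0$, then $h^{(j)}=0$ and the last term is omitted. All these functions depend only on $x_{-2^{j+4}}^0$. From (9), (13) and (14),
$$\mathcal C(-|\hat\xi_{j+1}(\omega)|^2)\le(1+r_j)\,\mathcal C(-|\hat\xi_j(\omega)|^2)+C.$$
Since $\prod(1+r_j)<\infty$, we obtain
$$\mathcal S_j(|\hat\xi_j(\omega)|^2)\le C(j+1).\tag{15}$$

**Step 3: the bilinear term.** Put $L=2^{j+2}$ and
$$\gamma_j(\omega)=L\sum_k\frac{W_j(k)\theta_k}{1-k/L}\,e^{-\mathrm ik\omega}.$$
There are $L-k$ pairs of indices at distance $k$ in $\{0,\dots,L-1\}$. Expanding the product below and integrating therefore gives
$$\xi^{(j)}h^{(j)}\equiv\int\operatorname{Re}\Big(\gamma_j(\omega)\,\overline{\hat\xi_j(\omega)}\,\hat Y_j(\omega)\Big)d\omega.\tag{16}$$
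The degree of $T_j$ is at most $L/2$. By Bernstein's inequality, its $p$-th derivative has $L^1$ norm at most $(L/2)^p\|T_j\|_{L^1}$. Expanding $(1-k/L)^{-1}$ as a geometric series yields $\|\gamma_j\|_{L^1}\le8N_j$.

For $|\zeta|=1$ and $\lambda>0$,
$$\big|\operatorname{Re}(\zeta\,\overline{\hat\xi_j}\,\hat Y_j)\big|\le\lambda|\hat\xi_j|^2+\lambda^{-1}|\hat Y_j|^2.$$
By (9), (12) and (15), this real part has cost at most $C(\lambda(j+1)+V_j/\lambda)$. Choose $\lambda=\sqrt{V_j/(j+1)}$ and integrate in (16). This gives
$$\mathcal C(\xi^{(j)}h^{(j)})\le Cr_j\sqrt{j+1}.\tag{17}$$

**Step 4: summing the scales.** We have the uniformly convergent series
$$\log P(x_0\mid x_{-\infty}^{-1})=F(x_0,H^{(0)})+\sum_{j\ge0}\big(F(x_0,H^{(j+1)})-F(x_0,H^{(j)})\big).$$
The first term depends only on $x_0$. By Taylor's formula, the $j$-th summand is $\xi^{(j)}h^{(j)}$ plus a remainder bounded in modulus by $CQ^{(j)}$. By (9), (13) and (17), its cost is at most $C(r_j\sqrt{j+1}+r_j^2)$. This proves (11), and hence (a) and (c). ∎

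*Proof of Proposition 5.1.* A stationary Gibbs measure is an equilibrium state for $\varphi=\eta x_0+\sum_k\theta_kx_0x_{-k}$ (Ruelle, 1978). Up to a function of $x_0$, we have $\varphi\equiv\sum_jYh^{(j)}$. Step 1 does not use the kernel, and (16) holds with $Y,\hat Y_j$ in place of $\xi^{(j)},\hat\xi_j$. Thus (9) and (12) give
$$\mathcal C(Yh^{(j)})\le CN_jV_j\le C(j+1)N_j,$$
and Corollary 4.2 applies.

For Dyson's model, $\sum jN_j<\infty$ by (8). In both stated regimes the Gibbs measure is unique, and its covariances are non-negative and summable, which implies (2). For $\eta=0$ and $\beta<\beta_c$, summability is the theorem of Aizenman, Barsky & Fernández (1987). For $\eta\ne0$ it follows from the concavity of the magnetization in a positive field (Griffiths, Hurst & Sherman, 1970). ∎

### 6.2. What regeneration implies for couplings

From now on $\mathbf X$ is regenerative and satisfies (2). We regard a past as a vector $x=(x_{-s})_{s\ge1}$. The random past is $X$, and $Y=X-m$ is its centred version. Let $\Gamma_n$ consist of the first $n$ rows of $\Gamma$.

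Let $P_x$ be the law of the future $(y_t)_{t\ge0}$ generated by the kernel from the past $x$. With $h_t^0=\sum_{k=1}^t\theta_ky_{t-k}$,
$$\log P_x(y_0^{n-1})=\sum_{t<n}F\big(y_t,\,h_t^0+(\Gamma x)_t\big).\tag{18}$$

Call a set $S$ of pasts *small* if $\mu(S)>0$ and there are a probability $\nu$ on futures and a constant $K$ such that
$$\nu\le KP_x\quad\text{for all }x\in S.\tag{19}$$
Countably many disjoint small sets cover almost all pasts. Indeed, in the regenerative representation let $\mathsf W$ be the part of the string covering time $0$ that lies at non-negative times. Given $\mathsf W=w$ and the past, the future is $w$ followed by a sequence with law $\nu_q$. So (19) holds for almost every $x$ such that $\mathbb P(\mathsf W=w\mid X=x)\ge1/K$. Let $w$ and the integer $K$ vary, make the resulting sets disjoint, and discard the null ones.

**Lemma 6.1.** *For each small set $S$ there is $C_S<\infty$ with the following property. Let $n\ge1$, and couple $X$ in any way with a vector $U=(U_0,\dots,U_{n-1})$ of i.i.d. centred variables in $[-1,1]$. Then*
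$$\big|\mathbb E\big[\langle\Gamma_nY,U\rangle;\ X\in S\big]\big|\le C_S.$$

*Proof.* Write $\mathbb E_S$ for expectation given $X\in S$. Constants may depend on $S$, but not on $n$, on the law of $U$ or on the coupling. Put $\bar x=\mathbb E_SX$ and $Z=X-\bar x$.

*Three square-summability bounds.* Let $p_t=\nu(y_t=1\mid y_0^{t-1})$. For $x\in S$, the relative entropy of $\nu$ with respect to $P_x$ is at most $\log K$. The chain rule and Pinsker's inequality give
$$\sum_t\mathbb E_\nu\big(p_t-\psi(h_t^0+(\Gamma x)_t)\big)^2\le\tfrac12\log K.$$
Since $\psi'$ is bounded below on $[-\|\theta\|_1,\|\theta\|_1]$, it follows that $\|\Gamma x-\Gamma x'\|_2\le C$ for $x,x'\in S$. Average over $x'$. With $\bar h_t=h_t^0+(\Gamma\bar x)_t$ and $d_t=p_t-\psi(\bar h_t)$, we get
$$\|\Gamma Z\|_2\le C\ \text{ on }\{X\in S\},\qquad\sum_t\mathbb E_\nu d_t^2\le C.\tag{20}$$

Given $X\in S$, the law of $U$ has density at most $1/\mu(S)$ with respect to its unconditional law. The same entropy argument shows that $\bar U_t=\mathbb E_S[U_t\mid U_0^{t-1}]$ satisfies
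$$\sum_{t<n}\mathbb E_S\bar U_t^2\le2\log(1/\mu(S)).\tag{21}$$

*A future with law $\nu$, correlated with $U$.* Put
$$\sigma_t=\frac{\psi'(\bar h_t)}{\psi(\bar h_t)(1-\psi(\bar h_t))},\qquad\bar\xi_t=F'(y_t,\bar h_t)=\sigma_t\big(\mathbf 1\{y_t=1\}-\psi(\bar h_t)\big).$$
As $|\bar h_t|\le\|\theta\|_1$, there are constants $\delta,\varepsilon>0$ such that we always have $2\delta\le\psi(\bar h_t)\le1-2\delta$ and $2\varepsilon/\sigma_t\le\delta$. Conditionally on $X\in S$, generate $y_0,\dots,y_{n-1}$ successively. Given $(X,U,y_0^{t-1})$, let $y_t=1$ with probability
$$p_t+\frac{\varepsilon}{\sigma_t}(U_t-\bar U_t)\,\mathbf 1\{|d_t|\le\delta\}.$$
This number lies in $[0,1]$. The string $y_0^{t-1}$ is a function of $U_0^{t-1}$ and of independent randomness. So the added term has conditional mean zero given $y_0^{t-1}$, and $y_0^{n-1}$ has the law prescribed by $\nu$. Moreover,
$$\mathbb E_S[\bar\xi_t\mid X,U,y_0^{t-1}]=\varepsilon U_t+e_t,\qquad|e_t|\le C(|d_t|+|\bar U_t|).\tag{22}$$
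By (20) and (21), $\sum_t\mathbb E_Se_t^2\le C$.

*Use of the minorization.* By (19), $\log P_X(y_0^{n-1})-\log\nu(y_0^{n-1})\ge-\log K$ almost surely. Expand (18) around $\bar h_t$ and take expectations:
$$-\log K\le\mathbb E_\nu\Big[\sum_{t<n}F(y_t,\bar h_t)-\log\nu(y_0^{n-1})\Big]+\mathbb E_S\sum_{t<n}\bar\xi_t(\Gamma Z)_t+C\,\mathbb E_S\|\Gamma Z\|_2^2.$$
The first term on the right is at most zero, because $\exp\sum_{t<n}F(y_t,\bar h_t)$ is a probability on $A^n$. By (20), (22) and Cauchy–Schwarz, we obtain $\mathbb E_S\langle\Gamma_nZ,U\rangle\ge-C$. The same argument applies to $-U$, so $|\mathbb E_S\langle\Gamma_nZ,U\rangle|\le C$.

Finally, $Y=Z+\mathbb E_SY$. By (2) and duality, $\|\mathbb E_SY\|_2^2\le B/\mu(S)$. By (21), $\|\mathbb E_SU\|_2\le C$. Since $\Gamma$ is bounded, $|\langle\Gamma_n\mathbb E_SY,\mathbb E_SU\rangle|\le C$. ∎

### 6.3. Coupling the past to Gaussian variables

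**Lemma 6.2.** *There is $c_0>0$ such that, for every $L$, the past $X$ can be coupled with a standard Gaussian vector $G\in\mathbb R^L$ so that:*

- *$(X_{-s})_{s>L}$ is independent of $G$;*
- *the matrix $R=(\mathbb E[Y_{-s}G_r])_{s,r\le L}$ is invertible, with $\|R^{-1}\|\le1/c_0$.*

*Proof.* Let $\pi_s(x)$ be the conditional probability that $X_{-s}=1$, given all the other coordinates of the past. Its log-odds are the difference between the values of
$$\sum_{t=-s}^{-1}F\Big(x_t,\sum_k\theta_kx_{t-k}\Big)$$
at $x_{-s}=1$ and at $x_{-s}=-1$. This difference is bounded by $C(1+\|\theta\|_1)$, so $\pi_s$ stays away from $0$ and $1$, uniformly in $s$ and $x$. For $1\le k<s$, changing $x_{-s+k}$ changes $\pi_s$ by at most
$$\kappa(k)=C\Big(|\theta_k|+\sum_{i\ge1}|\theta_i\theta_{i+k}|\Big).$$
The first part comes from the term $t=-s+k$, and the second from the later terms, through the bound on $F''$. The sequence $\kappa$ is summable.

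Start from a past with law $\mu$, independent of $G$, and fix a small $\tau>0$. For $s=1,\dots,L$ in turn, with probability $\tau$ and independently of everything else, resample coordinate $-s$. The new value is $1$ exactly when $G_s$ exceeds the Gaussian quantile of order $1-\pi_s$, where $\pi_s$ is evaluated at the current configuration. Each step preserves the law of the past. Let $X$ be the final configuration.

Since the quantiles are bounded, $R_{ss}\ge c_1\tau$ for some $c_1>0$ independent of $s$, $L$ and $\tau$. Also $R_{sr}=0$ for $s<r$.

For $s>r$, repeat the construction with $G_r$ replaced by an independent copy and all other randomness unchanged. The result $X^*$ is independent of $G_r$. Put $D_s=\mathbb E[|G_r|;X_{-s}\ne X^*_{-s}]$. Then
$$|R_{sr}|\le2D_s,\qquad D_r\le\tau,\qquad D_s\le\tau\sum_{r\le i<s}\kappa(s-i)D_i.$$
Thus $D_s\le\tau\sum_{p\ge1}\tau^p\kappa^{*p}(s-r)$. By Young's inequality, the off-diagonal part of $R$ has operator norm at most $2\tau^2\|\kappa\|_1/(1-\tau\|\kappa\|_1)$. Choose $\tau$ so that this is at most $c_1\tau/2$, and take $c_0=c_1\tau/2$. ∎

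### 6.4. Finishing the proof of Theorem 5.1

Fix $n$. The operator $\Gamma_n$ has finite rank, so its trace norm is finite. Choose $L\ge n$ such that the matrix $\Gamma_{n,L}$ of its first $L$ columns satisfies $\|\Gamma_{n,L}\|_{\rm tr}\ge\frac12\|\Gamma_n\|_{\rm tr}$. Take $G$ and $R$ from Lemma 6.2.

The singular value decomposition provides an $n\times L$ matrix $O$ with orthonormal rows such that $\operatorname{tr}(\Gamma_{n,L}RO^{\mathsf T})=\|\Gamma_{n,L}R\|_{\rm tr}$. Then $\tilde G=OG$ is a standard Gaussian vector in $\mathbb R^n$, and
$$\mathbb E\langle\Gamma_nY,\tilde G\rangle=\|\Gamma_{n,L}R\|_{\rm tr}\ge\frac{c_0}2\|\Gamma_n\|_{\rm tr}.\tag{23}$$

We now truncate and absorb the error, as in a standard proof of Grothendieck's inequality (see Vershynin, 2018, Section 3.5). Suppose that a random vector $E$ satisfies $\mathbb E\langle v,E\rangle^2\le\epsilon^2\|v\|_2^2$ for all $v$. The singular value decomposition of $\Gamma_n$, Cauchy–Schwarz and (2) give
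$$|\mathbb E\langle\Gamma_nY,E\rangle|\le\epsilon\sqrt B\,\|\Gamma_n\|_{\rm tr}.\tag{24}$$

Fix $\epsilon=c_0/(8\sqrt B)$. Choose $\Lambda$ with $\mathbb E[G_1^2;|G_1|>\Lambda]\le\epsilon^2$. Choose disjoint small sets $S_1,\dots,S_p$ whose union $S$ satisfies $3\mu(S^c)\le\epsilon^4$. These choices do not depend on $n$. Put $U_t=\Lambda^{-1}\tilde G_t\mathbf 1\{|\tilde G_t|\le\Lambda\}$, and write
$$\tilde G=\Lambda U\,\mathbf 1\{X\in S\}+\Lambda U\,\mathbf 1\{X\notin S\}+(\tilde G-\Lambda U).$$

The third vector has independent centred coordinates of variance at most $\epsilon^2$, so (24) applies to it. It also applies to the second, by Cauchy–Schwarz and the bound $\mathbb E\langle v,\Lambda U\rangle^4\le3\|v\|_2^4$. Lemma 6.1 controls the first. From (23) we conclude that
$$\frac{c_0}2\|\Gamma_n\|_{\rm tr}\le\Lambda\sum_{i=1}^pC_{S_i}+\frac{c_0}4\|\Gamma_n\|_{\rm tr}.$$
Hence $\sup_n\|\Gamma_n\|_{\rm tr}<\infty$. Since $\Gamma_n\to\Gamma$ strongly, $\Gamma$ is of trace class. Together with (4), this proves (b). ∎

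## 7. Conclusion

Gallo & Garcia (2010) closed with two questions on perfect simulation: whether the minorization of their reference string $w$ is needed, and what happens beyond their summability condition. Our results address the counterparts of these questions for regeneration.

The minorization is not needed for regeneration of a given stationary ergodic chain. In their notation, the series (6) is at most
$$\mathbb E\,m^w(X_{-\infty}^{-1})+|w|+\sum_k(1-\alpha_k^w),$$
where $m^w$ is the distance to the last occurrence of $w$. By Corollary 4.1, the minorization can be replaced by finiteness of the first term.

Beyond summability, perfect simulation no longer implies regeneration. Take $v_n\asymp1/(n\log n)$ in Corollary 5.2. Then $\sum_n\prod_{k\le n}(1-\operatorname{var}_k)=\infty$, so the algorithm of Comets, Fernández & Ferrari (2002) stops almost surely on every finite window. Nevertheless, the chain it samples has no splitting into i.i.d. strings of finite mean length.

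Three questions remain.

1. Parts (a) and (b) of Theorem 5.1 differ by the factor $j$, the logarithm of the scale. We have not closed this gap. Is trace class alone sufficient?
2. Does part (b) hold without the spectral assumption?
3. Our cuts are not obtained by coupling from the past. Can the law $q$ of Theorem 4.1 be used to build an efficient perfect sampler?
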